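\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}

\begin{document}
\title{Homogeneous axisymmetric no-swirl solutions of stationary Navier-Stokes
equations. A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of L.~Li, Y.Y.~Li and X.~Yan
which classifies the $(-1)$-homogeneous axisymmetric no-swirl solutions of the
stationary Navier-Stokes equations that are smooth away from the axis. An explicit
change of variables identifies these solutions with the positive solutions of
$y_{\xi\xi}=\mu qy$ on the whole real line, where $q>0$ and $\mu$ is a constant.
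The classification then follows from convexity. One integral formula gives the
values at the poles and all the estimates on the dependence on the parameters.
We also correct one continuity assertion in the original statement.
\end{abstract}

\section{Introduction}

A steady incompressible flow of unit viscosity in $\R^3$ is governed by the
Navier-Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{aligned}
 &-\Delta u+u\cdot\nabla u+\nabla p=0,\\
 &\operatorname{div}u=0.
\end{aligned}
\right.
\end{equation}
A solution is called $(-1)$-homogeneous if $u$ and $p$ are homogeneous of degrees
$-1$ and $-2$. It is then determined by its restriction to the unit sphere
$\mathbb{S}^2$. In spherical coordinates $(r,\theta,\phi)$, with $\theta$ the polar
angle, write $u=u_re_r+u_\theta e_\theta+u_\phi e_\phi$. We consider solutions which
are \emph{axisymmetric}, so that these components do not depend on $\phi$, and have
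\emph{no swirl}, so that $u_\phi=0$. Singularities are allowed at the south pole $S$
and the north pole $N$.

Slezkin \cite{Slezkin} reduced this problem to a Riccati equation. Its best known
solutions are the jets of Landau \cite{Landau} and Squire \cite{Squire}. These are
the only nonzero $(-1)$-homogeneous solutions smooth on all of $\mathbb{S}^2$, as was
shown by Tian and Xin \cite{TianXin} under axial symmetry and by \v{S}ver\'ak
\cite{Sverak} in general. Yatseyev \cite{Yatseyev} integrated the Riccati equation
by hypergeometric functions; see \cite{Morgan,PaullPillow} for related work. His
general solution is a quotient whose denominator may vanish, so it does not by itself
tell which solutions are smooth on $\mathbb{S}^2\setminus\{S,N\}$.

Li, Li and Yan answered that question in \cite{LLY2}, after treating one singularity
in \cite{LLY1}. They showed that these solutions form a four parameter family, and
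they estimated the derivatives in the parameters for use in their construction
\cite{LLY3} of solutions with swirl. The survey \cite{LiYan} restates the
classification and also discusses hypergeometric representations. The proof in
\cite{LLY2} is the only one we know of. Here we give a simpler proof of all five
theorems of that paper, keeping their numbering.

For the solutions under consideration, \eqref{NS} takes the following form on
$\mathbb{S}^2\setminus\{S,N\}$ (see, e.g., \cite[Section 2.1]{LiYan}):
\begin{gather*}
 u_r+\frac{du_\theta}{d\theta}+u_\theta\cot\theta=0,\qquad
 \frac{d}{d\theta}\Big(p-u_r+\frac12u_\theta^2\Big)=0,\\
 \frac{d^2u_r}{d\theta^2}+(\cot\theta-u_\theta)\frac{du_r}{d\theta}
 +u_r^2+u_\theta^2+2p=0 .
\end{gather*}
Put $x:=\cos\theta$ and $U:=u_\theta\sin\theta$ (this is $U_\theta$ in \cite{LLY2}),
and let primes denote derivatives in $x$. The first two equations say that
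\begin{equation}\label{up}
 u_r=U',\qquad p=U'-\tfrac12u_\theta^2+c_3
\end{equation}
for a constant $c_3$. The third then says that
$\big((1-x^2)U'+2xU+\frac12U^2\big)''=-2c_3$. Thus \eqref{NS} is equivalent to
\eqref{up} together with Slezkin's equation
\begin{equation}\label{Ric}
 R[U]:=(1-x^2)U'+2xU+\tfrac12U^2=P_c(x):=c_1(1-x)+c_2(1+x)+c_3(1-x^2)
\end{equation}
for some $c=(c_1,c_2,c_3)\in\R^3$. By a \emph{solution} of \eqref{Ric} we mean a
$C^1$ solution on all of $(-1,1)$. Such a solution is automatically smooth there.

For $c_1,c_2\ge-1$ we use throughout the notation
\[
 a:=\sqrt{1+c_1},\qquad b:=\sqrt{1+c_2},\qquad
 \bar c_3:=-\tfrac12(a+b)(a+b+2),
\]
\[
 U^*(x):=(1+a)(1-x)-(1+b)(1+x),
\]
and we let $J:=\{c\in\R^3\mid c_1\ge-1,\ c_2\ge-1,\ c_3\ge\bar c_3\}$.

\begin{thm}\label{thm1}
Equation \eqref{Ric} has a solution if and only if $c\in J$. For $c\in J$ it has
solutions $U^\pm(c)\in C^\infty(-1,1)\cap C^0[-1,1]$ such that every solution $U$
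satisfies $U^-(c)\le U\le U^+(c)$. If $c_3>\bar c_3$, then $U^-(c)<U^+(c)$ in
$(-1,1)$. If $c_3=\bar c_3$, then $U^-(c)=U^+(c)=U^*$.

As functions of $(c,x)\in J\times[-1,1]$, $U^+$ and $U^-$ are continuous precisely
outside the respective sets
\[
 \Sigma^+:=\{c_3=\bar c_3,\ c_2>-1,\ x=1\},\qquad
 \Sigma^-:=\{c_3=\bar c_3,\ c_1>-1,\ x=-1\}.
\]
\end{thm}

The remaining parameter is the value at the equator. Set
\[
 \gamma^\pm(c):=U^\pm(c)(0),\qquad
 I:=\{(c,\gamma)\mid c\in J,\ \gamma^-(c)\le\gamma\le\gamma^+(c)\}.
\]

\begin{thm}\label{thm2}
For $(c,\gamma)\in I$, exactly one solution $U^{c,\gamma}$ of \eqref{Ric} takes the
value $\gamma$ at $x=0$, and it belongs to $C^\infty(-1,1)\cap C^0[-1,1]$. Through
\eqref{up}, this gives a bijection between $I$ and the set of all $(-1)$-homogeneous
axisymmetric no-swirl solutions of \eqref{NS} on $\mathbb{S}^2\setminus\{S,N\}$.
\end{thm}

\begin{thm}\label{thm3}
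(i) If $c\in J$ and $c_3>\bar c_3$, then $\gamma^-(c)<\gamma^+(c)$, and for each
$x\in(-1,1)$ the map $\gamma\mapsto U^{c,\gamma}(x)$ is a strictly increasing
bijection of $[\gamma^-(c),\gamma^+(c)]$ onto $[U^-(c)(x),U^+(c)(x)]$. Hence the
graphs of the solutions foliate the region between $U^-(c)$ and $U^+(c)$.

(ii) For every $(c,\gamma)\in I$,
\[
 U^{c,\gamma}(-1)=\begin{cases}2+2a,&\gamma=\gamma^+(c),\\
                               2-2a,&\gamma<\gamma^+(c),\end{cases}
 \qquad
 U^{c,\gamma}(1)=\begin{cases}-2-2b,&\gamma=\gamma^-(c),\\
                              -2+2b,&\gamma>\gamma^-(c).\end{cases}
\]
\end{thm}

\begin{rmk}
Theorem 1.1 in the arXiv version of \cite{LLY2} asserts that $U^\pm$ are continuous
on all of $J\times[-1,1]$. This is incompatible with Theorem 1.3(ii), there as here.
For instance, $U^+(0,0,c_3)(1)=0$ for all $c_3>-4$, whereas $U^+(0,0,-4)(x)=-4x$.
Theorem \ref{thm1} gives the exact set of continuity points. No other assertion of
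the five theorems is weakened.
\end{rmk}

The last two theorems concern smoothness in the parameters. A function is called
real analytic on a set if it extends analytically to a neighborhood of each point of
the set.

\begin{thm}\label{thm4}
On $J$, $\gamma^+$ is a real analytic function of $(a,c_2,c_3)$. In particular, it is
$C^\infty$ in $c$ on $J\cap\{c_1>-1\}$, and $C^\infty$ in $(c_2,c_3)$ on
$J\cap\{c_1=-1\}$. The same holds for $\gamma^-$ with the roles of $(c_1,a)$ and
$(c_2,b)$ exchanged.
\end{thm}

Divide $J\cap\{c_3>\bar c_3\}$ into four parts,
\[
 J_1:\ a,b>0,\qquad J_2:\ a=0<b,\qquad J_3:\ b=0<a,\qquad J_4:\ a=b=0 .
\]
Let $I_{k,1}$, $I_{k,2}$, $I_{k,3}$ consist of those $(c,\gamma)\in I$ with
$c\in J_k$ for which, respectively, $\gamma^-(c)<\gamma<\gamma^+(c)$,
$\gamma=\gamma^+(c)$, $\gamma=\gamma^-(c)$. The \emph{free parameters} on $I_{k,l}$
are $c_3$, together with $c_1$ if $a>0$, $c_2$ if $b>0$, and $\gamma$ if $l=1$. We
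write $\pt^\beta$ for derivatives in these parameters, and attach to $I_{k,l}$ the
weights
\[
 \omega_S:=\begin{cases}\big(\ln\frac{1+x}{3}\big)^2,&k\in\{2,4\},\ l\ne2,\\
                        1,&\text{otherwise},\end{cases}
 \qquad
 \omega_N:=\begin{cases}\big(\ln\frac{1-x}{3}\big)^2,&k\in\{3,4\},\ l\ne3,\\
                        1,&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{thm5}
The function $U^{c,\gamma}(x)$ is smooth on each $I_{k,l}\times(-1,1)$. If
$K\subset I_{k,l}$ is compact and $m\ge1$, then on $K\times(-1,1)$
\begin{equation}\label{est}
 |U^{c,\gamma}|+\omega_S\,\omega_N\sum_{1\le|\beta|\le m}|\pt^\beta U^{c,\gamma}|
 \le C(m,K).
\end{equation}
\end{thm}

Parts (i)--(iv) of \cite[Theorem 1.5]{LLY2} are the cases of \eqref{est} in which
neither weight, only $\omega_S$, only $\omega_N$, or both weights are logarithmic.

The proof in \cite{LLY2} deals with the nonlinear equation. It uses boundary
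asymptotics from \cite{LLY1}, a local power series with a quadratic recursion,
comparison principles at the singular endpoints and a continuation argument. The
parameter estimates require, in addition, compactness arguments and several
inductions. We need none of these steps. We linearize \eqref{Ric} by means of $U^*$,
and choose the independent variable so that the linear equation becomes
\[
 y_{\xi\xi}=\tfrac12(c_3-\bar c_3)\,q\,y,\qquad q>0,\qquad \xi\in\R .
\]
Solutions of \eqref{Ric} correspond to positive $y$. In the three cases
$c_3<\bar c_3$, $c_3=\bar c_3$, $c_3>\bar c_3$, such a $y$ is strictly concave,
affine, or strictly convex on the whole line. This is why there is no solution, one
solution, or an interval of solutions. Everything concerning the poles is then read
off from formula \eqref{Z} below.

The ingredients have earlier sources. The solution $U^*$, the threshold $\bar c_3$,
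and the description of $U^\pm$ as solutions analytic at one pole are taken from
\cite{LLY2}. The passage to a hypergeometric equation is Yatseyev's. Transforming a
linear equation by a positive solution, and describing positive solutions through the
two principal solutions, are standard in the theory of disconjugacy
\cite[Chapter XI]{Hartman}. The linear equation for the reciprocal of the difference
of two Riccati solutions goes back to Euler. Our contribution is the observation that
these devices, combined as below, prove all five theorems. No result of the cited
works, and no property of special functions, is assumed in Section 2.

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{thm1}, Theorem \ref{thm2} and Theorem \ref{thm3}}

The \emph{reflection} $U(x)\mapsto-U(-x)$ transforms \eqref{Ric} into the same
equation with $c_1$ and $c_2$ exchanged. It will therefore be enough to study one
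pole.

In terms of $v:=x+U/2$, equation \eqref{Ric} reads
\begin{equation}\label{v}
 (1-x^2)v'+v^2=1+\tfrac12P_c .
\end{equation}
Suppose that $c_1,c_2\ge-1$, and put
\begin{equation}\label{mu}
 \mu:=\tfrac12(c_3-\bar c_3)=\tfrac12c_3+\tfrac14(a+b)(a+b+2).
\end{equation}
For $U=U^*$ we have $v=\frac a2(1-x)-\frac b2(1+x)$, and the left side of \eqref{v}
equals
\[
 \tfrac12a^2(1-x)+\tfrac12b^2(1+x)-\tfrac14(a+b)(a+b+2)(1-x^2).
\]
This means that $R[U^*]=P_c-2\mu(1-x^2)$. Every $U\in C^1(-1,1)$ can be written as
\begin{equation}\label{sub}
 U=U^*+2(1-x^2)\frac{y'}{y}
\end{equation}
with a positive $y\in C^2(-1,1)$, unique up to a constant factor. Substitution gives
\[
 R[U]-R[U^*]=\frac{2(1-x^2)}{y}\Big((1-x^2)y''+U^*y'\Big).
\]
Hence $U$ solves \eqref{Ric} if and only if
\begin{equation}\label{lin}
 (1-x^2)y''+U^*y'=\mu y .
\end{equation}
Now let
\[
 \rho(x):=(1+x)^{1+a}(1-x)^{1+b},\qquad \xi(x):=\int_0^x\frac{dw}{\rho(w)} .
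\]
Because $a,b\ge0$, the function $\xi$ maps $(-1,1)$ \emph{onto} $\R$. Since
$(1-x^2)\rho'=U^*\rho$ and $y_{\xi\xi}=\rho(\rho y')'$, equation \eqref{lin} becomes
\begin{equation}\label{key}
 y_{\xi\xi}=\mu qy\quad\text{on }\R,\qquad q:=\frac{\rho^2}{1-x^2}>0 .
\end{equation}

\begin{lem}\label{lem1}
If \eqref{Ric} has a solution, then $c\in J$. If $c\in J$ and $\mu=0$, then $U^*$ is
the only solution.
\end{lem}

\begin{proof}
At $x=-1$ the right side of \eqref{v} equals $1+c_1$. If this is negative, then
$(1-x^2)v'\le-\epsilon(1+v^2)$ near $-1$ for some $\epsilon\in(0,1)$. Thus
$(\arctan v)'\le-\epsilon/(1-x^2)$ near $-1$, which is impossible for the bounded
function $\arctan v$. So $c_1\ge-1$, and $c_2\ge-1$ by reflection.

If $\mu\le0$, then by \eqref{key} $y$ is a positive concave function of $\xi\in\R$,
hence constant. This forces $\mu=0$ and $U=U^*$.
\end{proof}

To solve \eqref{lin}, define the (hypergeometric) series
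\begin{equation}\label{F}
 F(a,b,\mu;x):=\sum_{n=0}^\infty k_n\Big(\frac{1+x}{2}\Big)^n,\qquad
 k_0=1,\quad k_{n+1}=\frac{n(n+1+a+b)+\mu}{(n+1)(n+1+a)}\,k_n .
\end{equation}

\begin{lem}\label{lem2}
The function $F$ is holomorphic in $(a,b,\mu,x)\in\mathbb{C}^4$ for
$\operatorname{Re}a>-1$, $|1+x|<2$, and satisfies \eqref{lin}. If $a,b,\mu\ge0$, then
$F\ge1$ on $[-1,1)$, with $F'>0$ when $\mu>0$ and $F\equiv1$ when $\mu=0$.
\end{lem}

\begin{proof}
The fraction in the recursion tends to $1$ as $n\to\infty$, locally uniformly in
$(a,b,\mu)$. So the series converges locally uniformly in the stated region. In the
variable $s=(1+x)/2$, equation \eqref{lin} is
\[
 s(1-s)y_{ss}+\big(1+a-(2+a+b)s\big)y_s=\mu y,
\]
and equating the coefficients of $s^n$ gives exactly the recursion. If
$a,b,\mu\ge0$, then all $k_n\ge0$, and $k_1=\mu/(1+a)$.
\end{proof}

For $c\in J$ write $F(x):=F(a,b,\mu;x)$ and $G(x):=F(b,a,\mu;-x)$. Both are positive
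solutions of \eqref{lin}, so we may define two solutions of \eqref{Ric} by
\begin{equation}\label{Upm}
 U^+(c):=U^*+2(1-x^2)\frac{F'}{F},\qquad U^-(c):=U^*+2(1-x^2)\frac{G'}{G},
\end{equation}
and take $\gamma^\pm:=U^\pm(c)(0)$. The reflection exchanges $U^+$ and $U^-$. By Lemma
\ref{lem2}, $U^+$ is continuous on $J\times[-1,1)$ with $U^+(c)(-1)=2+2a$, and $U^-$
is continuous on $J\times(-1,1]$ with $U^-(c)(1)=-2-2b$. Moreover $U^\pm=U^*$ if
$\mu=0$, and $U^-<U^*<U^+$ in $(-1,1)$ if $\mu>0$.

\begin{lem}\label{lem3}
Let $c\in J$ and $\mu>0$. The solutions of \eqref{Ric} are exactly the functions
\begin{equation}\label{all}
 U^{c,\gamma}=\frac{AF\,U^++BG\,U^-}{AF+BG},\qquad
 A=\frac{\gamma-\gamma^-}{F(0)},\quad B=\frac{\gamma^+-\gamma}{G(0)},
\end{equation}
with $\gamma^-\le\gamma\le\gamma^+$. They satisfy $U^{c,\gamma}(0)=\gamma$.
\end{lem}

\begin{proof}
By \eqref{key} and Lemma \ref{lem2}, $F$ is a convex, strictly increasing function of
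$\xi\in\R$. Hence $F\to\infty$ as $x\to1$, while $G\to1$. In the same way
$G\to\infty$ and $F\to1$ as $x\to-1$. Thus $F$ and $G$ form a basis of solutions of
\eqref{lin}, and $AF+BG$ is positive on $(-1,1)$ if and only if $A,B\ge0$ and
$(A,B)\ne(0,0)$. Up to a positive factor, these are the pairs in \eqref{all}. Now
insert $y=AF+BG$ in \eqref{sub}, and evaluate at $x=0$.
\end{proof}

For $\mu=0$ we put $U^{c,\gamma}:=U^*$. All solutions have now been found, and it
remains to examine them at the poles. For $-1\le x\le0$ let
\[
 z:=1+x,\qquad h(x):=(1-x)^b\,\frac{F(x)^2}{F(0)^2},\qquad
 g(x):=\frac1{2(1-x)h(x)} .
\]
By Lemma \ref{lem2}, $h$ and $g$ are positive and smooth in
$(a,b,\mu,x)\in[0,\infty)^3\times[-1,0]$. They satisfy
\begin{equation}\label{quarter}
 h(0)=1,\qquad h(-1)g(-1)=\tfrac14 .
\end{equation}

\begin{lem}\label{lem4}
Let $(c,\gamma)\in I$, $\gamma<\gamma^+(c)$, and $Z:=1/(U^+(c)-U^{c,\gamma})$. Then
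for $-1<x\le0$,
\begin{equation}\label{Z}
 Z(x)=h(x)\left(\frac{z^a}{\gamma^+-\gamma}
 +\int_z^1t^{a-1}\,g\Big(\frac zt-1\Big)\,dt\right).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{all}, $Z$ is well defined and positive. Subtracting the two Riccati
equations gives
\[
 (1-x^2)Z'=(2x+U^+)Z-\tfrac12 .
\]
By \eqref{Upm}, the function $E:=z^ah$ satisfies $(1-x^2)E'=(2x+U^+)E$. Therefore
$(Z/E)'=-z^{-1-a}g$, and
\[
 \frac{Z(x)}{E(x)}=\frac1{\gamma^+-\gamma}+\int_x^0\frac{g(w)}{(1+w)^{1+a}}\,dw .
\]
The substitution $1+w=z/t$ yields \eqref{Z}.
\end{proof}

\begin{lem}\label{lem5}
Let $(\hat c,\hat\gamma)\in I$ and $\hat a:=\sqrt{1+\hat c_1}$. Suppose that
$\hat\gamma<\gamma^+(\hat c)$ or $\hat a=0$. Then $U^{c,\gamma}(x)\to2-2\hat a$ as
$(c,\gamma,x)\to(\hat c,\hat\gamma,-1)$ within $I\times(-1,1)$.
\end{lem}

\begin{proof}
Since $U^+(c)(x)\to2+2\hat a$, we have to show that
$U^+(c)-U^{c,\gamma}\to4\hat a$.

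If $\hat a>0$, then $\gamma^+-\gamma$ stays away from $0$, and $z^a\to0$. Apply
dominated convergence to \eqref{Z}, with majorant $Ct^{\hat a/2-1}$ on $(0,1)$. This
gives $Z\to h(-1)g(-1)/\hat a=1/(4\hat a)$.

If $\hat a=0$, the difference $U^+(c)-U^{c,\gamma}$ vanishes where
$\gamma=\gamma^+(c)$. Elsewhere \eqref{Z} gives $Z\ge C^{-1}\int_z^1t^{a-1}dt$, and
this tends to $\infty$ as $(a,z)\to(0,0)$ by Fatou's lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}, Theorem \ref{thm2} and Theorem
\ref{thm3}}: By Lemma \ref{lem1} and Lemma \ref{lem3}, equation \eqref{Ric} is
solvable exactly for $c\in J$, and its solutions are the $U^{c,\gamma}$ with
$(c,\gamma)\in I$. A solution $U$ determines $(c,\gamma)$ through $P_c=R[U]$ and
$\gamma=U(0)$.

Let $\mu>0$ and fix $x\in(-1,1)$. Formula \eqref{all} is a weighted mean of
$U^-(x)<U^+(x)$. The weight of $U^+(x)$ increases strictly and continuously from $0$
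to $1$ as $\gamma$ goes from $\gamma^-$ to $\gamma^+$. This proves Theorem
\ref{thm3}(i) and the extremality of $U^\pm$.

We know that $U^+(c)(-1)=2+2a$. If $\gamma<\gamma^+(c)$, Lemma \ref{lem5} with fixed
parameters gives $U^{c,\gamma}(x)\to2-2a$ as $x\to-1$. Together with the reflection,
this proves that $U^{c,\gamma}\in C^0[-1,1]$ and proves Theorem \ref{thm3}(ii).

Only the joint continuity is left. By reflection it suffices to consider $U^-$, which
is continuous on $J\times(-1,1]$. If $(\hat c,-1)\notin\Sigma^-$, then
$\gamma^-(\hat c)<\gamma^+(\hat c)$ or $\hat a=0$. Lemma \ref{lem5}, applied along
the continuous function $\gamma=\gamma^-(c)$, shows that $U^-$ is continuous at
$(\hat c,-1)$. Here $x=-1$ may be allowed in the limit, because each $U^-(c)$ is
continuous on $[-1,1]$. If $(\hat c,-1)\in\Sigma^-$, then
$U^-(\hat c)(-1)=2+2\hat a$ with $\hat a>0$, and any increase of $c_3$ changes this
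value to $2-2\hat a$. So $U^-$ is discontinuous there. \qed

\begin{rmk}
For $c=0$ we have $a=b=1$, $\mu=2$ and $k_n\equiv1$. Hence $F=2/(1-x)$,
$G=2/(1+x)$ and $\gamma^\pm=\pm2$. Formula \eqref{all} becomes
$U^{0,\gamma}=2\gamma(1-x^2)/(2+\gamma x)$, which is a Landau solution when
$0<|\gamma|<2$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm4} and Theorem \ref{thm5}}

\noindent\emph{Proof of Theorem \ref{thm4}}: By reflection we only treat $\gamma^+$.
Fix $\hat c\in J$, with corresponding values $\hat a,\hat b$, and regard $\mu$ as the
polynomial \eqref{mu} in $(a,b,c_3)$. By Lemma \ref{lem2}, formula \eqref{Upm} defines
$U^+$ as a holomorphic function of $(a,b,c_3)$ in a small polydisc centered at
$(\hat a,\hat b,\hat c_3)$, and of $x$ in a connected complex neighborhood of
$[-1,0]$. The computation leading to \eqref{lin} is algebraic, so this function
satisfies \eqref{Ric} with $c=(a^2-1,b^2-1,c_3)$. If $\hat b>0$, then $b$ is analytic
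in $c_2$, and we are done.

Let $\hat b=0$. The functions $U_1$, $U_2$ belonging to $(a,b,c_3)$ and $(a,-b,c_3)$
satisfy the same equation, and both equal $2+2a$ at $x=-1$. Their difference $D$
satisfies
\[
 (1-x^2)D'+\big(2x+\tfrac12(U_1+U_2)\big)D=0 .
\]
If $D$ had a zero of finite order $n\ge1$ at $-1$, the coefficient of $(1+x)^n$ would
give $2n+2a=0$, contrary to $\operatorname{Re}a>-1$. So $D\equiv0$. Thus $\gamma^+$ is
even in $b$, and is therefore holomorphic in $(a,b^2,c_3)=(a,1+c_2,c_3)$. \qed

\bigskip

On each $I_{k,l}$ the quantities $a$, $b$, $\mu$ are smooth functions of the free
parameters. By Lemma \ref{lem2} and \eqref{Upm}, so are $\gamma^\pm$ and $\gamma$.
Fix a compact set $K\subset I_{k,l}$ and $m\ge1$. From now on $C$ denotes positive
constants depending only on $m$ and $K$.

\begin{lem}\label{lem6}
If $l\ne2$, then on $K\times(-1,0]$
\[
 Z^2\ge C^{-1}\omega_S,\qquad |\pt^\beta Z|\le C\quad\text{for }1\le|\beta|\le m .
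\]
\end{lem}

\begin{proof}
The functions $h$, $g$ and $1/(\gamma^+-\gamma)$ are smooth and positive on the
compact set $K\times[-1,0]$. So \eqref{Z} gives
\[
 CZ\ge z^a+\int_z^1t^{a-1}dt .
\]
The right side is at least $\min\{1,1/a\}$ if $a>0$, and equals $1+|\ln z|$ if $a=0$.
This proves the first inequality. For the second, differentiate \eqref{Z} under the
integral sign.

\textbf{Case 1}: $k=1,3$. Then $a\ge a_0>0$ on $K$, and
\[
 |\pt^\beta Z|\le Cz^{a_0}(1+|\ln z|)^m+C\int_0^1t^{a_0-1}(1+|\ln t|)^m\,dt\le C .
\]

\textbf{Case 2}: $k=2,4$. Then $a\equiv0$. By \eqref{quarter}, the smooth function
$\pt^\beta\big(h(x)g(w)\big)$ vanishes at $x=w=-1$ when $|\beta|\ge1$. At $w=z/t-1$
it is therefore bounded in absolute value by $C(z+z/t)\le2Cz/t$. Hence
\[
 |\pt^\beta Z|\le C+C\int_z^1\frac{z}{t^2}\,dt\le C . \qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm5}}: Smoothness follows from \eqref{all} and
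Lemma \ref{lem2}. The reflection permutes the sets $I_{k,l}$ and exchanges the two
weights. It is thus enough to prove \eqref{est} for $-1<x\le0$, where
$\omega_N\le C$ and $\omega_S\ge1$. Let $1\le|\beta|\le m$.

The function $U^+$ is smooth on $K\times[-1,0]$. If $\omega_S$ is logarithmic, then
$a\equiv0$ and $U^+(c)(-1)\equiv2$, so $|\pt^\beta U^+|\le Cz$. In all cases, then,
$|U^+|+\omega_S|\pt^\beta U^+|\le C$. This settles $l=2$.

If $l\ne2$, then $U^{c,\gamma}=U^+-1/Z$. The derivative $\pt^\beta(1/Z)$ is a linear
combination of terms $Z^{-1-j}\,\pt^{\beta_1}Z\cdots\pt^{\beta_j}Z$ with $j\ge1$ and
$1\le|\beta_i|\le m$. By Lemma \ref{lem6},
\[
 0<1/Z\le C,\qquad |\pt^\beta(1/Z)|\le CZ^{-2}\le C/\omega_S ,
\]
and \eqref{est} follows. \qed

\end{document}
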